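\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newcommand*{\BA}{\mathbf{A}}
\newcommand*{\BD}{\mathbf{D}}
\newcommand*{\BL}{\mathbf{L}}
\newcommand*{\BN}{\mathbf{N}}
\newcommand*{\BT}{\mathbf{T}}
\newcommand*{\BU}{\mathbf{U}}
\newcommand*{\BV}{\mathbf{V}}
\newcommand*{\BW}{\mathbf{W}}
\newcommand*{\BX}{\mathbf{X}}
\newcommand*{\Bb}{\mathbf{b}}
\newcommand*{\Bf}{\mathbf{f}}
\newcommand*{\CE}{\mathcal{E}}
\newcommand*{\CL}{\mathcal{L}}
\newcommand*{\CP}{\mathcal{P}}
\newcommand*{\CR}{\mathcal{R}}
\newcommand*{\LH}{\mathbb{L}}
\newcommand*{\Hilb}{\mathsf{Hilb}}
\newcommand*{\HILB}{\mathsf{HILB}}
\newcommand*{\Rep}{\mathsf{Rep}}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Lin}{Lin}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
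\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{On the shapes of bicolimits of $C^*$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the small categories $I$ for which every $I$-diagram of countably additive $C^*$-categories has a bicolimit. They are exactly the categories all of whose coslices have a weakly terminal object. The same condition on the category of elements governs weighted bicolimits. This gives the precise range of validity of an existence theorem of Antoun and Voigt, which fails already for pushouts. We also show that all balanced tensor products over the ind-completion of a finitely additive $C^*$-tensor category exist if and only if that category is rigid.
\end{abstract}

\maketitle

\section{Introduction}

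Crossed products, Cuntz--Pimsner algebras and balanced tensor products of module categories can all be described as bicolimits. A natural setting for them is the $2$-category $C^*\Lin$ of countably additive $C^*$-categories introduced by Antoun and Voigt \cite{AV}. Its $1$-morphisms are nondegenerate functors into multiplier categories. Between categories of Hilbert modules they are given by $C^*$-correspondences, which need not be proper.

The ordinary categories of unital and of non-unital $C^*$-categories are cocomplete, by work of Dell'Ambrogio \cite{DellAmbrogio} and Bunke \cite{Bunke}. Albandik and Meyer \cite{AM} constructed bicolimits for all diagrams of proper correspondences, and warned that problems may occur without properness. The main theorem of \cite{AV}, Theorem 4.3 there, asserts that every small diagram in $C^*\Lin$ has a bicolimit. One step in its proof uses properness implicitly, and the statement is false in this generality. The question is then for which index categories it is true.

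Our main result, Theorem \ref{main}, answers this completely. All $I$-diagrams in $C^*\Lin$ have bicolimits if and only if every object $i \in I$ is the source of a morphism which factors through every morphism with source $i$. We call such categories \emph{Mittag-Leffler}. Besides groupoids and categories with a terminal object they include, for instance, all finite commutative monoids and the monoid of injective self-maps of $\mathbb{N}$. On the other hand $C^*\Lin$ is not closed under bipushouts, under bicoequalisers, or under bicolimits over any directed set without a greatest element. Theorem \ref{weighted} extends the classification to all weights with values in groupoids, and we also treat indexing $2$-categories.

For the existence part we construct the bicolimit from an ideal in a unital $C^*$-category given by generators and relations. This ideal is the intersection of a decreasing system of right ideals, and the condition on $I$ makes the system stabilise. For the converse we produce families of cones over a space which is not locally compact. That a failure of local compactness can obstruct the existence of a universal $C^*$-algebra is known from Meyer's theory of $C^*$-hulls \cite{Meyer}; compare also the work of Grundling on host algebras \cite{Grundling}. Our task is to realise such an obstruction over every index category which is not Mittag-Leffler.

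The same tools apply to balanced tensor products, whose existence over all $C^*$-tensor categories is asserted in Theorem 5.10 of \cite{AV}. We show that they always exist over a \emph{locally rigid} $C^*$-tensor category. Conversely, local rigidity is necessary provided that the tensor product functor is proper. We do not know whether this proviso can be dropped. It is automatic for the ind-completion of a finitely additive $C^*$-tensor category $\BA$, and there the condition reduces to rigidity of $\BA$. None of our counterexamples concerns the results of \cite{AV} on the $2$-category of finitely additive $C^*$-categories and unital functors.

Section \ref{secprelim} recalls the facts about $C^*$-categories that we need. In section \ref{secpres} we prove an existence result and a non-existence result for $C^*$-categories defined by generators and relations. The classification of index categories and weights is carried out in section \ref{secbicolim}, and section \ref{secbalanced} deals with balanced tensor products.

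We follow the conventions of \cite{AV}. In particular $C^*$-categories need not have identity morphisms. They are small, except for the categories $\HILB_A$ of all Hilbert $A$-modules and compact operators, and we put $\HILB = \HILB_\mathbb{C}$. Functors between $C^*$-categories are linear $*$-functors. Approximate units are increasing nets of positive contractions, $[S]$ is the closed linear span of $S$, and $\mathbb{N} = \{1,2,\dots\}$.

\section{Preliminaries} \label{secprelim}

The material in this section is standard, see \cite{GLR}, \cite{Mitchener} and sections 2 and 3 of \cite{AV}.

\subsection{Nondegenerate functors}

Let $\BV$ be a $C^*$-category with multiplier category $M\BV$. An \emph{approximate unit at} $Y \in \BV$ is an approximate unit $(e_\lambda)$ of $\BV(Y,Y)$. A multiplier $f \in M\BV(X,Y)$ belongs to $\BV$ if and only if $e_\lambda f \to f$ in norm.

A functor $\Bf: \BV \to M\BW$ is \emph{nondegenerate} if $\Bf(e_\lambda) \to \id$ strictly for every $Y$. For this it is enough that $\Bf$ maps some net in $\BV(Y,Y)$ to a net converging strictly to $\id$. A nondegenerate functor has a unique extension to a functor $M\BV \to M\BW$, and the extension is unital. We call $\Bf$ \emph{proper} if in addition it maps $\BV$ into $\BW$. Proper functors preserve approximate units.

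We use the same terms for bilinear functors $\Bb: \BV_1 \times \BV_2 \to M\BW$. The nondegenerate ones correspond to nondegenerate functors on the maximal tensor product $\BV_1 \boxdot_{\max} \BV_2$, whose objects are pairs $(V_1,V_2)$. They extend to pairs of multipliers and are nondegenerate in each variable separately.

As for $C^*$-algebras, closed two-sided ideals in $C^*$-categories are closed under adjoints and have $C^*$-categories as quotients, and functors have closed range on each morphism space. Every $C^*$-category has a faithful nondegenerate functor to $M\HILB$.

\subsection{Additive $C^*$-categories}

A $C^*$-category is \emph{countably additive} if it has countable direct sums and all its multiplier projections split. Such categories, nondegenerate functors and uniformly bounded multiplier natural transformations form the $2$-category $C^*\Lin$. An example is the category $\Hilb_A$ of direct summands of $\bigoplus_{n=1}^\infty A$. Every set of Hilbert $A$-modules lies in a small countably additive full subcategory of $\HILB_A$. Hence universal properties in $C^*\Lin$ may be tested against $\HILB_A$.

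We write $\add \BV \in C^*\Lin$ for the completion of $\BV$ under countable direct sums and subobjects, which is $\ind(\BV^\oplus)$ in the notation of \cite{AV}. Its objects are pairs $((V_n),p)$, where $(V_n)$ is an at most countable family in $\BV$ and $p$ is a multiplier projection of the $C^*$-algebra generated by the finite matrices with entries in the spaces $\BV(V_m,V_n)$. Morphisms are norm limits of finite matrices, compressed by the projections.

\begin{lemma} \label{completion}
For $\BX \in C^*\Lin$, restriction is an equivalence from $C^*\Lin(\add \BV, \BX)$ to the $C^*$-category of nondegenerate functors $\BV \to M\BX$. The same holds for functors of several variables.
\end{lemma}

\begin{proof}
Applying a nondegenerate functor $\Bf$ entrywise gives a nondegenerate functor $(V_n) \mapsto \bigoplus_n \Bf(V_n)$, and we send $((V_n),p)$ to the subobject defined by $\Bf(p)$. Nondegenerate functors preserve direct sums and subobjects. Hence a multiplier natural transformation $\tau$ between the restrictions of two of them has exactly one extension, namely the compression of $\bigoplus_n \tau(V_n)$. In two variables one uses the direct sums $\bigoplus_{m,n} \Bb(V_m,W_n)$, and similarly in general.
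\end{proof}

In particular, equations between natural transformations can be checked before completing. Diagrams and module structures therefore extend to the completions, and this does not change the categories of cones or of balanced functors with values in $\BX \in C^*\Lin$, up to equivalence. So we are free to build counterexamples from $C^*$-categories which are not additive.

\section{Generators and relations} \label{secpres}

In this section we set up a framework which covers both bicolimits and balanced tensor products.

\subsection{Presentations}

A \emph{presentation} $\CP$ consists of a $C^*$-category $\BV$, a set $Q$ of symbols $u: Y \to Z$ with source and target in $\BV$, and a set of relations. A \emph{word} is a composable string of multiplier morphisms of $\BV$ and symbols $u, u^*$ with $u \in Q$. A relation is an equation between two parallel words.

\begin{definition}
A \emph{representation} of $\CP$ in a $C^*$-category $\BX$ is a nondegenerate functor $\sigma: \BV \to M\BX$, together with unitaries $\sigma(u) \in M\BX(\sigma(Y),\sigma(Z))$ for $u: Y \to Z$ in $Q$, such that the relations hold. An \emph{intertwiner} is a multiplier natural transformation which commutes with these unitaries. This defines a $C^*$-category $\Rep(\CP,\BX)$.

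A representation $T$ in $\BL \in C^*\Lin$ is \emph{universal} if precomposition with $T$ is an equivalence $C^*\Lin(\BL,\BX) \to \Rep(\CP,\BX)$ for every $\BX \in C^*\Lin$.
\end{definition}

\begin{example} \label{presentations}
We shall use two kinds of presentations.

a) As in \cite{AV}, a diagram over a small category $I$ consists of $C^*$-categories $\BV_i$, nondegenerate functors $\BV_i \to M\BV_j$ for $b: i \to j$ in $I$, and coherent unitary natural isomorphisms for compositions and identities. We write the functors as $V \mapsto bV$, $f \mapsto b(f)$, and the isomorphisms as $\iota_{c,b}(V): c(bV) \to (cb)V$ and $\iota_i(V): V \to 1_i V$.

Let $\BV$ be the disjoint union of the $\BV_i$, with only zero morphisms between different components. Take symbols $u_b(V): V \to bV$ and the relations
\begin{equation} \label{conerel}
u_b(W) f = b(f) u_b(V), \quad u_{cb}(V) = \iota_{c,b}(V) u_c(bV) u_b(V), \quad u_{1_i}(V) = \iota_i(V)
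\end{equation}
for $f \in \BV_i(V,W)$. Representations in $\BX$ are the transformations to the constant diagram with value $\BX$, which we call cones, and intertwiners are the modifications. A bicolimit is thus the same as a universal representation.

b) Let $\BV_1$ and $\BV_2$ be right and left module categories over a $C^*$-tensor category $\BA$. Take $\BV = \BV_1 \boxdot_{\max} \BV_2$ and symbols $\beta_{V,X,W}: (V \otimes X, W) \to (V, X \otimes W)$. The relations are naturality in all three variables and the pentagon from Definition 5.8 of \cite{AV}, which reads $\beta_{V,X,Y \otimes W} \beta_{V \otimes X,Y,W} = \beta_{V,X \otimes Y,W}$ when associators are suppressed. Representations are the $\BA$-balanced functors, and a balanced tensor product $\BV_1 \boxtimes_\BA \BV_2$ is the same as a universal representation.
\end{example}

\subsection{Existence of universal representations}

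Fix a presentation $\CP$. For a linear combination $x$ of parallel words put $\|x\| = \sup_\sigma \|\sigma(x)\|$, where $\sigma$ runs over all representations. This is finite, because functors are contractive and the $\sigma(u)$ are unitary. Let $\BU$ be the separated completion. It embeds isometrically into the product of the multiplier categories belonging to a sufficiently large set of representations, so it is a unital $C^*$-category with the same objects as $\BV$. It comes with a unital functor $M\BV \to \BU$, which we omit from the notation, and with unitaries $u$ satisfying the relations. Every representation $\sigma$ in $\BX$ induces a unital functor $\bar\sigma: \BU \to M\BX$.

For $Y \in \BV$ let $\CR(Y)$ be the set of all morphisms $x$ of $\BU$ with target $Y$ such that $e_\lambda x \to x$ for one, and hence every, approximate unit $(e_\lambda)$ of $\BV(Y,Y)$. This is a closed right ideal. For $m \in M\BV(Y,Z)$ we have
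\begin{equation} \label{mult}
m \CR(Y) \subset \CR(Z),
\end{equation}
since $mx = \lim (m e_\lambda) x$ and $m e_\lambda \in \BV(Y,Z)$. Equality holds if $m$ is unitary.

\begin{prop} \label{existence}
Suppose that for every $Y \in \BV$ there is a unitary $w_Y: Y \to Y'$ in $\BU$ such that the right ideals $\CL(Y) = w_Y^* \CR(Y')$ satisfy
$$
\CL(Y) \subset \CR(Y), \qquad m \CL(Y) \subset \CL(Z), \qquad u \CL(Y) = \CL(Z)
$$
for all $m \in M\BV(Y,Z)$ and all $u: Y \to Z$ in $Q$. Then $\CP$ has a universal representation.
\end{prop}

\begin{proof}
The spaces $\BL(X,Y) = \CL(Y) \cap \BU(X,Y)$ form a closed two-sided ideal in $\BU$. Hence $\BL$ is a $C^*$-category, and we get a unital functor $\BU \to M\BL$. The composite $\BV \to M\BL$ is nondegenerate because $\CL(Y) \subset \CR(Y)$. By uniqueness, its extension to multipliers is the composite $M\BV \to \BU \to M\BL$. Together with the images of the symbols it therefore defines a representation $T$ in $\BL$.

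Let $\sigma$ be a representation in $\BX$ and let $(e'_\lambda)$ be an approximate unit at $Y'$. Then $w_Y^* e'_\lambda w_Y$ lies in $\BL(Y,Y)$, and its image under $\bar\sigma$ converges strictly to $\id$. So the restriction $\Bf$ of $\bar\sigma$ to $\BL$ is nondegenerate. We have $\Bf(x)\Bf(l) = \bar\sigma(xl) = \bar\sigma(x)\Bf(l)$ for $x$ in $\BU$ and $l$ in $\BL$, whence $\Bf \circ T = \sigma$.

Conversely, any nondegenerate functor $\Bf: \BL \to M\BX$ is the restriction of $\overline{\Bf \circ T}$. An intertwiner commutes with all words, hence with $\BU$ and with $\BL$. A multiplier natural transformation of functors on $\BL$ commutes with $M\BL$, and so it is an intertwiner. Thus $\Rep(\CP,\BX)$ is isomorphic to the category of nondegenerate functors $\BL \to M\BX$. By Lemma \ref{completion}, $T$ is universal as a representation in $\add \BL$.
\end{proof}

\subsection{An obstruction}

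Let $\kappa$ be an infinite regular cardinal, and give the ordinal interval $[0,\kappa]$ its compact order topology. We consider the subspace
$$
\Omega_\kappa = ([0,\kappa] \times \mathbb{N}) \cup \{o\}, \qquad o = (\kappa,\infty),
$$
of the plank $[0,\kappa] \times (\mathbb{N} \cup \{\infty\})$. It fails to be locally compact at $o$.

\begin{lemma} \label{plank}
Let $\phi: \Omega_\kappa \to \mathbb{R}$ be continuous on all compact subsets. If $\lim_n \phi(\alpha,n) = 0$ for every $\alpha < \kappa$, then $\phi(o) = 0$.
\end{lemma}

\begin{proof}
A convergent sequence together with its limit is compact, so it suffices to find a sequence $y_k \to o$ with $\phi(y_k) \to 0$. If $\kappa = \omega$ take $y_k = (k,n_k)$ with $n_k \geq k$ sufficiently large. If $\kappa > \omega$ choose $\alpha_n < \kappa$ such that $|\phi(\alpha,n) - \phi(\kappa,n)| < 1/n$ for all $\alpha \geq \alpha_n$. Since $\sup_n \alpha_n < \kappa$ we get $\phi(\kappa,n) \to 0$, and we take $y_k = (\kappa,k)$.
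\end{proof}

\begin{definition} \label{deffamily}
A family $(\sigma_y)_{y \in \Omega_\kappa}$ of representations of $\CP$ in $\HILB$ is \emph{continuous} if for each $Y \in \BV$ the spaces $\sigma_y(Y)$ are closed subspaces of one Hilbert space $H(Y)$, and the following conditions hold.
\begin{itemize}
\item[a)] Every vector in $\sigma_y(Y)$ is the value at $y$ of a continuous section, that is, of a continuous map $\zeta: \Omega_\kappa \to H(Y)$ with $\zeta(z) \in \sigma_z(Y)$ for all $z$.
\item[b)] Let $g: Y \to Z$ be a morphism of $\BV$ or one of the symbols $u, u^*$. Then $\sigma_y(g)$ is the restriction of an operator $g_y \in \LH(H(Y),H(Z))$, where $y \mapsto g_y$ is bounded and strongly continuous.
\end{itemize}
A vector $\zeta \in H(Y)$ \emph{escapes at} $\alpha < \kappa$ if there are a word $x: Z \to Y$ and a vector $\zeta' \in \bigcap_n \sigma_{\alpha,n}(Z)$ such that $\sigma_{\alpha,n}(x)\zeta' = \zeta$ for all $n \in \mathbb{N}$, and $\lim_n \sigma_{\alpha,n}(e)\zeta' = 0$ for all $e \in \BV(Z,Z)$.
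\end{definition}

\begin{prop} \label{obstruction}
Let $(\sigma_y)$ be a continuous family. Suppose that some nonzero vector $\xi \in \bigcap_y \sigma_y(Y)$ is, for every $\alpha < \kappa$, a linear combination of vectors escaping at $\alpha$. Then $\CP$ has no universal representation.
\end{prop}

\begin{proof}
Assume that $T$ is a universal representation in $\BL$, and put $B = \BL(T(Y),T(Y))$. Given a representation $\sigma$ in $\BX \in C^*\Lin$, choose a nondegenerate functor $\Bf: \BL \to M\BX$ and a unitary intertwiner $\tau: \Bf \circ T \Rightarrow \sigma$. Then
$$
\sigma[l] = \tau(Y) \Bf(l) \tau(Y)^*, \qquad l \in B,
$$
defines a nondegenerate $*$-homomorphism $B \to M\BX(\sigma(Y),\sigma(Y))$. If $(\Bf',\tau')$ is another choice, then $(\tau')^* \tau$ comes from a natural transformation $\Bf \Rightarrow \Bf'$ by universality. So $\sigma[l]$ is independent of the choices. Its formation is therefore compatible with unitary intertwiners and with postcomposition by nondegenerate functors. In particular it is defined for representations in $\HILB_A$.

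We claim that $\phi_l(y) = \|\sigma_y[l]\xi\|$ is continuous on every compact set $K \subset \Omega_\kappa$. For $Z \in \BV$ let $\CE(Z) \subset C(K,H(Z))$ be the Hilbert $C(K)$-module of continuous sections over $K$. By condition a) its fibre $\CE(Z) \otimes_{C(K)} \mathbb{C}$ at $y$ is $\sigma_y(Z)$. By condition b) the morphisms of $\BV$ act pointwise on these modules by adjointable operators, and the symbols act by unitaries. If $\zeta \in \CE(Z)$ and $(e_\lambda)$ is an approximate unit at $Z$, then the continuous functions $\langle \zeta, \zeta - e_\lambda \zeta \rangle$ on $K$ decrease pointwise to zero. By Dini's theorem they converge uniformly, so $\BV$ acts nondegenerately. The relations hold because they hold in each fibre. We obtain a representation $\sigma_K$ in $\HILB_{C(K)}$. Passing to the fibre at $y$ is a nondegenerate functor, so $\sigma_y[l]$ is the fibre of $\sigma_K[l]$. Applying $\sigma_K[l]$ to the constant section $\xi$ proves the claim.

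Now let $\zeta$ escape at $\alpha$, with $x: Z \to Y$ and $\zeta'$ as in Definition \ref{deffamily}. Then
$$
\|\sigma_{\alpha,n}[l]\zeta\| \leq \|l T(x) - l T(x) T(e_\lambda)\| \, \|\zeta'\| + \|l T(x)\| \, \|\sigma_{\alpha,n}(e_\lambda)\zeta'\|.
$$
The first term is small for large $\lambda$, because $lT(x)$ belongs to $\BL$ and $T$ is nondegenerate. For fixed $\lambda$ the second term tends to zero as $n \to \infty$. It follows that $\lim_n \phi_l(\alpha,n) = 0$ for all $\alpha < \kappa$. Lemma \ref{plank} gives $\sigma_o[l]\xi = 0$ for all $l \in B$, which contradicts nondegeneracy.
\end{proof}

\section{Bicolimits of additive $C^*$-categories} \label{secbicolim}

In this section we classify the index categories and weights for which bicolimits always exist in $C^*\Lin$.

\subsection{Mittag-Leffler categories}

For an object $i$ of a small category $I$ let $P_i$ be the set of morphisms with source $i$. We preorder it by writing $b \leq b'$ if $b' = cb$ for some $c$.

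\begin{definition}
The category $I$ is \emph{Mittag-Leffler} if $P_i$ has a greatest element for every $i \in I$. Equivalently, every coslice category $i/I$ has a weakly terminal object.
\end{definition}

The name is explained as follows. The condition says that for every functor $F$ from $I^{\mathrm{op}}$ to sets and every $i$, there is a smallest one among the images of the maps $F(b)$ for $b \in P_i$. Indeed, a greatest element of $P_i$ gives a smallest image, and the converse follows by taking $F = \coprod_j I(-,j)$.

\begin{example}
a) Groupoids and categories with a terminal object are Mittag-Leffler. A preordered set is Mittag-Leffler if and only if each connected component has a greatest element.

b) A finite category is Mittag-Leffler if and only if any two morphisms with a common source can be completed to a commutative square. This includes all finite commutative monoids, and excludes the shapes of pushouts and coequalisers.

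c) A monoid is Mittag-Leffler if and only if it has a smallest nonempty left ideal. For a cancellative monoid this means that it is a group. The monoid of injective maps $\mathbb{N} \to \mathbb{N}$ is Mittag-Leffler, since any injection which omits infinitely many values is a greatest element.
\end{example}

\subsection{Conical bicolimits}

We begin with existence. Case a) of the next result is due to Albandik and Meyer \cite{AM} for diagrams of $C^*$-algebras, and it is the case to which the construction in \cite{AV} applies.

\begin{prop} \label{sufficient}
An $I$-diagram in $C^*\Lin$ has a bicolimit in each of the following cases.
\begin{itemize}
\item[a)] All functors in the diagram are proper.
\item[b)] The category $I$ is Mittag-Leffler.
\end{itemize}
\end{prop}

\begin{proof}
We use the presentation from Example \ref{presentations} a). For $V \in \BV_i$ and $b \in P_i$ put
$$
\CR_b(V) = u_b(V)^* \CR(bV).
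$$
Let $(e_\lambda)$ be an approximate unit at $V$. Since the functor associated with $b$ is nondegenerate we have $b(e_\lambda)x \to x$ for all $x \in \CR(bV)$. As $e_\lambda u_b(V)^* = u_b(V)^* b(e_\lambda)$, this gives
\begin{equation} \label{decreasing}
\CR_b(V) \subset \CR(V).
\end{equation}
In case a) the net $b(e_\lambda)$ is an approximate unit at $bV$, so \eqref{decreasing} is an equality. Then Proposition \ref{existence} applies with $w_V = \id$.

For case b) let $b: i \to j$ and $c \in P_j$. The second relation in \eqref{conerel}, together with \eqref{mult} for the unitary $\iota_{c,b}(V)$ and with \eqref{decreasing}, yields
\begin{equation} \label{shift}
\CR_{cb}(V) = u_b(V)^* \CR_c(bV) \subset u_b(V)^* \CR(bV) = \CR_b(V).
\end{equation}
Choose a greatest element $a$ of $P_i$ and put $w_V = u_a(V)$ for all $V \in \BV_i$. By \eqref{shift} and \eqref{decreasing},
$$
\CL(V) = \CR_a(V) = \bigcap_{b \in P_i} \CR_b(V) \subset \CR(V).
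$$
The first relation in \eqref{conerel} extends to multipliers $m \in M\BV_i(V,W)$ in every representation, and hence in $\BU$. Therefore $m \CL(V) = u_a(W)^* a(m) \CR(aV) \subset \CL(W)$ by \eqref{mult}. Finally, for $b: i \to j$ we get from \eqref{shift} that
$$
u_b(V)^* \CL(bV) = \bigcap_{c \in P_j} \CR_{cb}(V) = \CL(V),
$$
because $a$ is one of the morphisms $cb$. So Proposition \ref{existence} applies again.
\end{proof}

The counterexamples come from the following lemma. An inverse system over a preordered set $P$ consists of spaces $X_b$ and compatible continuous maps $X_{b'} \to X_b$ for $b \leq b'$. We do not require these maps to be proper.

\begin{lemma} \label{preorder}
Let $P$ be a nonempty preordered set without a greatest element. Then there are an infinite regular cardinal $\kappa$, an inverse system $(X_b)_{b \in P}$ of locally compact Hausdorff spaces, a finite dimensional Hilbert space $H$ with a unit vector $\xi$, and $*$-homomorphisms $\rho_{b,y}: C_0(X_b) \to \LH(H)$ for $b \in P$, $y \in \Omega_\kappa$, with the following properties. Here $H_o = \mathbb{C}\xi$, and $H_y = H$ for $y \neq o$.
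\begin{itemize}
\item[a)] The map $y \mapsto \rho_{b,y}(f)$ is continuous for all $f \in C_0(X_b)$.
\item[b)] Each $\rho_{b,y}$ restricts to a nondegenerate representation on $H_y$. These restrictions are compatible with the maps $C_0(X_b) \to M(C_0(X_{b'}))$ for $b \leq b'$.
\item[c)] For every $\alpha < \kappa$, the space $H$ is spanned by vectors $\zeta$ for which there is $b \in P$ with $\lim_n \rho_{b,(\alpha,n)}(f)\zeta = 0$ for all $f \in C_0(X_b)$.
\end{itemize}
The data attached to $b$ and $b'$ agree if $b \leq b' \leq b$. If $P$ is countable then so are the spaces $X_b$.
\end{lemma}

\begin{proof}
Suppose first that two elements $b_1, b_2$ have no common upper bound. Put $\kappa = \omega$, $H = \mathbb{C}^2$ and $\xi = (1,0)$. Let $X_b$ be the discrete space $\{0\} \cup \mathbb{N}$ if $b \geq b_1$ or $b \geq b_2$, and a point otherwise. The connecting maps are identities or maps to the point. Let $r_k$ be the rotation by the angle $1/(k+1)$ for $k < \omega$, and $r_\omega = \id$. For $(k,n) \in \Omega_\omega$ define
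$$
\rho_{b,(k,n)}(f) =
\begin{cases}
\diag(f(0),f(n)) & \text{if } b \geq b_1, \\
r_k \diag(f(0),f(n)) r_k^* & \text{if } b \geq b_2, \\
f \cdot \id & \text{otherwise},
\end{cases}
$$
where $f(\infty) = 0$. Properties a) and b) are immediate. For c), the vector $\zeta = (0,1)$ satisfies the condition with $b = b_1$, and $r_k \zeta$ satisfies it with $b = b_2$. These two vectors span $H$ when $k < \omega$.

Now suppose that $P$ is directed. Then it has no maximal element, so by Zorn's lemma it contains a chain without upper bound. Passing to a cofinal subchain we obtain an increasing family $(b_\alpha)_{\alpha < \kappa}$ without upper bound, where $\kappa$ is an infinite regular cardinal. Let $h(b) < \kappa$ be the least $\alpha$ with $b_\alpha \not\leq b$. The map $h$ is monotone and $h(b_\alpha) > \alpha$. Put
$$
X_b = \big([0,\kappa] \times (\mathbb{N} \cup \{\infty\})\big) \setminus \big([0,h(b)] \times \{\infty\}\big).
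$$
These are open subsets of a compact space. They decrease as $b$ increases, and they all contain $\Omega_\kappa$. Take the inclusions as connecting maps, let $H = \mathbb{C}$, and let $\rho_{b,y}$ be evaluation at $y$. Again a) and b) are clear. Property c) holds with $b = b_\alpha$, because the sequence $(\alpha,n)$ converges in the plank to a point outside $X_{b_\alpha}$.
\end{proof}

We can now prove the main result.

\begin{theorem} \label{main}
Let $I$ be a small category. Every $I$-diagram in $C^*\Lin$ has a bicolimit if and only if $I$ is Mittag-Leffler.

If $I$ is countable and not Mittag-Leffler, then there is an $I$-diagram without bicolimit which consists of categories $\Hilb_A$ for separable commutative $C^*$-algebras $A$.
\end{theorem}

\begin{proof}
One implication is Proposition \ref{sufficient} b). For the other, suppose that $P_i$ has no greatest element, and apply Lemma \ref{preorder} to $P = P_i$.

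For $j \in I$ let $\BD_j$ be the $C^*$-category with object set $I(i,j)$, with $\BD_j(b,b) = C_0(X_b)$, and with only zero morphisms between distinct objects. A morphism $c: j \to k$ acts by $b \mapsto cb$ on objects and by pullback along $X_{cb} \to X_b$ on morphisms. This is a strict diagram of nondegenerate functors $\BD_j \to M\BD_k$.

For $y \in \Omega_\kappa$ define a cone $\sigma_y$ by letting $C_0(X_b)$ act on $\sigma_y(b) = H_y$ through $\rho_{b,y}$, and by sending all symbols $u_c(b)$ to the identity. The relations \eqref{conerel} hold by property b). The family $(\sigma_y)$ is continuous by property a); as sections we can use the constant multiples of $\xi$, and the functions which are constant on one of the clopen sets $[0,\kappa] \times \{n\}$ and zero elsewhere.

Consider the object $Y = 1_i$ of $\BD_i$. If $\zeta$ and $b$ are as in property c), then $\zeta$ escapes at $\alpha$, by means of the word $u_b(1_i)^*: b \to 1_i$ and the vector $\zeta' = \zeta$. So Proposition \ref{obstruction} applies to $\xi$, and there is no universal cone. By Lemma \ref{completion} the diagram $(\add \BD_j)_{j \in I}$ in $C^*\Lin$ has no bicolimit. If $I$ is countable then $\add \BD_j \simeq \Hilb_{C_0(Z_j)}$ for the countable space $Z_j = \coprod_{b \in I(i,j)} X_b$.
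\end{proof}

The simplest diagram produced by this proof is
$$
\Hilb_{c_0} \longleftarrow \Hilb_\mathbb{C} \longrightarrow \Hilb_{c_0},
$$
where both functors are induced by the unit map $\mathbb{C} \to M(c_0)$. It has no bipushout.

Let us locate the conflict with the proof of Theorem 4.3 in \cite{AV}. There one forms the $C^*$-category $\langle t \rangle$ generated by a certain cone $(t_i)_{i \in I}$, and claims that the functors $t_j: \BV_j \to \langle t \rangle$ are nondegenerate. However, for $b: i \to j$ and $f \in \BV_i(V,V)$ the category $\langle t \rangle$ contains $t_j(b(f))$. If $b(f)$ is only a multiplier, then an approximate unit at $bV$ need not act as an approximate unit on this element.

Theorem \ref{main} extends to a small indexing $2$-category $I$, where diagrams are required to send $2$-morphisms to unitary natural isomorphisms. The condition is then that the category $\bar I$, obtained by identifying $1$-morphisms connected by $2$-morphisms, is Mittag-Leffler. Indeed, a $2$-morphism $\theta: b \Rightarrow b'$ adds the relations $u_{b'}(V) = \theta(V) u_b(V)$. These give $\CR_b(V) = \CR_{b'}(V)$ by \eqref{mult}, so the proof of Proposition \ref{sufficient} applies unchanged. Conversely, an $\bar I$-diagram has the same cones as its pullback to $I$.

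\subsection{Weighted bicolimits}

By a \emph{weight} on a small category $I$ we mean a pseudofunctor $W$ from $I^{\mathrm{op}}$ to small groupoids. Its category of elements $J$ has objects $(j,w)$ with $w \in W(j)$. A morphism $(j,w) \to (k,w')$ consists of $c: j \to k$ in $I$ and a morphism $w \to W(c)(w')$ in $W(j)$. Let $p: J \to I$ be the projection. In the unitary setting a $W$-weighted cone on an $I$-diagram is the same as a cone on its composite with $p$, so a \emph{$W$-weighted bicolimit} is a bicolimit of this composite. Theorem \ref{main} does not settle the existence question at once, since not every $J$-diagram factors through $p$.

\begin{theorem} \label{weighted}
Every $I$-diagram in $C^*\Lin$ has a $W$-weighted bicolimit if and only if the category of elements of $W$ is Mittag-Leffler.
\end{theorem}

\begin{proof}
The condition is sufficient by Proposition \ref{sufficient} b). Suppose that $P_{x_0}$ has no greatest element for some $x_0 \in J$, and put $i = p(x_0)$. Lemma \ref{preorder} gives spaces $X_\beta$ and representations $\rho_{\beta,y}$ for $\beta \in P_{x_0}$.

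The functor $p$ is fibred in groupoids. Thus, if $\gamma: x \to x'$ lies over $c$, then $\beta \mapsto \gamma\beta$ is a bijection from the morphisms $x_0 \to x$ over $b$ to the morphisms $x_0 \to x'$ over $cb$. For $b \in P_i$ let $S_b$ be the set of all $\beta \in P_{x_0}$ over $b$, modulo postcomposition with morphisms lying over identities. Every element of $P_{x_0}$ over $cb$ factors as $\gamma\beta$ with $p(\gamma) = c$ and $p(\beta) = b$, and its class in $S_{cb}$ determines the class of $\beta$ in $S_b$. Put
$$
Z_b = \coprod_{[\beta] \in S_b} X_\beta.
$$
The maps $X_{\gamma\beta} \to X_\beta$ assemble to maps $Z_{cb} \to Z_b$, functorially in $c$. We define an $I$-diagram $(\BD_j)$ as in the proof of Theorem \ref{main}, now with $\BD_j(b,b) = C_0(Z_b)$.

The objects in the presentation of the composite $J$-diagram are the pairs $(x,b)$ with $x \in J$ and $b: i \to p(x)$. For $y \in \Omega_\kappa$ let
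$$
\sigma_y(x,b) = \bigoplus_{\beta: x_0 \to x, \; p(\beta) = b} H_y,
$$
where $f \in C_0(Z_b)$ acts on the summand $\beta$ by $\rho_{\beta,y}(f|_{X_\beta})$. Let $u_\gamma(b)$ map the summand $\beta$ identically onto the summand $\gamma\beta$. This operator is unitary by the bijection above, and \eqref{conerel} holds by Lemma \ref{preorder} b). The family $(\sigma_y)$ is continuous for the same reasons as before, since a direct sum of uniformly bounded continuous operator functions is strongly continuous.

Finally, consider the copy of $H$ indexed by $1_{x_0}$ at the object $Y = (x_0,1_i)$. The symbol $u_\beta(1_i)$ maps it identically onto the summand $\beta$. By Lemma \ref{preorder} c) this copy of $H$ is therefore spanned by vectors escaping at $\alpha$, for every $\alpha < \kappa$. Proposition \ref{obstruction} and Lemma \ref{completion} finish the proof.
\end{proof}

\section{Balanced tensor products} \label{secbalanced}

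Let $\BA$ be a countably additive $C^*$-tensor category in the sense of \cite{AV}. Its tensor product is a nondegenerate bilinear functor $\BA \times \BA \to M\BA$, and the action on a left module category $\BW \in C^*\Lin$ is a nondegenerate bilinear functor $\BA \times \BW \to M\BW$. We call $\BA$, or a left or right module category, \emph{proper} if the functor in question is proper. Tensor products of objects are written by juxtaposition. We suppress associators and unitors, as the coherence theorem allows.

\begin{definition}
A multiplier $f \in M\BA(X,X')$ is \emph{trace class} if
$$
f = (\epsilon \otimes \id_{X'})(\id_X \otimes \eta)
$$
for some $Z \in \BA$, $\epsilon \in M\BA(XZ,1)$ and $\eta \in M\BA(1,ZX')$. We call $\BA$ \emph{locally rigid} if every morphism of $\BA$ is a norm limit of trace class multipliers.
\end{definition}

Morphisms of this form are familiar in monoidal categories \cite{ST}. The second term is borrowed from an analogous notion for presentable $\infty$-categories, see \cite{Ramzi} and the references there. Trace class multipliers form a two-sided ideal in $M\BA$: compositions can be absorbed into $\epsilon$ or $\eta$, and sums are obtained from direct sums of the objects $Z$. For example, $\Hilb_{C_0(X)}$ with the fibrewise tensor product is locally rigid, because rank one operators factor through the unit object.

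\begin{theorem} \label{balanced}
For a countably additive $C^*$-tensor category $\BA$ the following are equivalent.
\begin{itemize}
\item[a)] $\BA$ is locally rigid.
\item[b)] All left and right $\BA$-module categories are proper.
\item[c)] $\BA$ is proper, and $\BV \boxtimes_\BA \BW$ exists in $C^*\Lin$ for all right module categories $\BV$ and all left module categories $\BW$.
\end{itemize}
\end{theorem}

The proof occupies the next two subsections.

\subsection{Existence}

The first lemma is a version of the result of Kajiwara, Pinzari and Watatani \cite{KPW} that a correspondence with a conjugate is proper.

\begin{lemma} \label{automatic}
If $\BA$ is locally rigid, then all $\BA$-module categories are proper.
\end{lemma}

\begin{proof}
Let $\BW$ be a left module category and $g \in \BW(W,W')$. It suffices to show that $f \otimes g$ belongs to $\BW$ for $f = (\epsilon \otimes \id_{X'})(\id_X \otimes \eta)$ of trace class. We have $f \otimes g = (\epsilon \otimes \id_{X'W'})(\id_X \otimes k)$ with $k = (\eta \otimes \id_{W'}) g \in \BW(W,ZX'W')$. If $(e_\lambda)$ is an approximate unit at $X'W'$, then $(\id_Z \otimes e_\lambda) k \to k$ by nondegeneracy. Hence
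$$
e_\lambda (f \otimes g) = (\epsilon \otimes \id_{X'W'})\big(\id_X \otimes ((\id_Z \otimes e_\lambda) k)\big) \longrightarrow f \otimes g
$$
in norm, as required.

For a right module category $\BV$ and $g \in \BV(V,V')$ we write $g \otimes f = (k \otimes \id_{X'})(\id_{VX} \otimes \eta)$ with $k = g(\id_V \otimes \epsilon) \in \BV(VXZ,V')$. If $(e_\lambda)$ is an approximate unit at $VX$, then $k(e_\lambda \otimes \id_Z) \to k$, and so $(g \otimes f) e_\lambda \to g \otimes f$.
\end{proof}

\begin{lemma} \label{properbalanced}
If $\BV$ and $\BW$ are proper right and left $\BA$-module categories, then $\BV \boxtimes_\BA \BW$ exists.
\end{lemma}

\begin{proof}
We use the presentation from Example \ref{presentations} b). Let $(e_\lambda), (e'_\mu), (e''_\nu)$ be approximate units at $V, X, W$. By properness, $(e_\lambda \otimes e'_\mu) \boxdot e''_\nu$ and $e_\lambda \boxdot (e'_\mu \otimes e''_\nu)$ are approximate units at $(VX,W)$ and $(V,XW)$. They are intertwined by $\beta_{V,X,W}$, so $\beta_{V,X,W} \CR(VX,W) = \CR(V,XW)$. Hence Proposition \ref{existence} applies with all $w_Y = \id$.
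\end{proof}

Since $\BA$ is a module category over itself, these lemmas prove a) $\Rightarrow$ b) $\Rightarrow$ c) in Theorem \ref{balanced}.

\subsection{Necessity of local rigidity}

The failure of local rigidity is detected by the following system of projections.

\begin{lemma} \label{projections}
If $\BA$ is not locally rigid, then there are a nonzero nondegenerate functor $\pi: \BA \to M\HILB$ and projections $q(U,Y)$ on $\pi(UY)$ for $U,Y \in \BA$ such that
\begin{itemize}
\item[a)] $\pi(f \otimes f') q(U,Y) = q(U',Y') \pi(f \otimes f')$ for $f \in M\BA(U,U')$, $f' \in M\BA(Y,Y')$,
\item[b)] $q(U,Y'Y) \leq q(UY',Y)$,
\item[c)] $q(U,1) = \id$ and $q(1,Y) = 0$.
\end{itemize}
\end{lemma}

\begin{proof}
The morphisms of $\BA$ which are norm limits of trace class multipliers form a closed ideal $\BT \neq \BA$. Let $\pi$ be induced by a faithful nondegenerate functor $\BA/\BT \to M\HILB$. If $f$ is a trace class multiplier, then $\pi(f)\pi(e_\lambda) = \pi(f e_\lambda) = 0$ for an approximate unit at its source, so $\pi(f) = 0$.

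Let $q(U,Y)$ be the projection onto the closed span of the ranges of all operators
\begin{equation} \label{absorbed}
\pi\big((g \otimes \id_Y)(\id_S \otimes \eta)\big): \pi(S) \to \pi(UY),
\end{equation}
where $S,Z \in \BA$, $g \in M\BA(SZ,U)$ and $\eta \in M\BA(1,ZY)$. Composing \eqref{absorbed} with $\pi(f \otimes f')$ replaces $g$ by $fg$ and $\eta$ by $(\id_Z \otimes f')\eta$. So $\pi(f \otimes f')$ maps the range of $q(U,Y)$ into that of $q(U',Y')$. The corresponding statement holds for its adjoint, and a) follows. An operator \eqref{absorbed} for the pair $(U,Y'Y)$ is also one for $(UY',Y)$, with $Z$ replaced by $ZY'$ and $g$ by $g \otimes \id_{Y'}$. This gives b). For $Y = 1$ the identity is of the form \eqref{absorbed}, and for $U = 1$ the multiplier in \eqref{absorbed} is trace class. This gives c).
\end{proof}

\begin{proof}[Proof of c) $\Rightarrow$ a) in Theorem \ref{balanced}]
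Suppose that $\BA$ is proper but not locally rigid. Take $\pi$ and $q$ as in Lemma \ref{projections}, and fix $X \in \BA$ with $\pi(X) \neq 0$. We shall construct two module categories without a balanced tensor product. By Lemma \ref{completion} they need not be additive. We use repeatedly that tensor products of approximate units in $\BA$ are approximate units.

\medskip
\emph{The right module category.} Let $\BV$ have two objects $U^0, U^1$ for every $U \in \BA$, and put $|U^0| = U$, $|U^1| = XU$. A morphism $f: S \to S'$ is a norm convergent sequence $(f(k))_{k < \omega}$ in $\BA(|S|,|S'|)$ whose limit $f(\omega)$ satisfies
$$
f(\omega) \in [\BA(X,X) \otimes \BA(U,U')] \quad \text{if } S = U^1 \text{ and } S' = (U')^1,
$$
and $f(\omega) = 0$ in all other cases. With pointwise operations this is a $C^*$-category.

Put $U^r \otimes Z = (UZ)^r$ for $r = 0,1$, and $(f \otimes a)(k) = f(k) \otimes a$. Since $\BA$ is proper this defines a bilinear functor $\BV \times \BA \to \BV$. Let $(e_\lambda)$ and $(e'_\mu)$ be approximate units at $X$ and $U$. The constant sequences $e_\lambda \otimes e'_\mu$ form an approximate unit at $U^1$. The sequences equal to $e'_\mu$ for $k \leq m$ and to zero for $k > m$ form one at $U^0$. Tensoring these with an approximate unit at $Z$ gives nets of the same kind, so the action is nondegenerate. The associators and unitors are the constant sequences given by those of $\BA$.

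\medskip
\emph{The left module category.} We first define a unital $C^*$-category $\BN$ with the same objects as $\BA$. A morphism $t: Y \to Y'$ is a bounded family of operators $t_U: \pi(UY) \to \pi(UY')$, indexed by $U \in \BA$, such that
$$
t_{U'} \, \pi(f \otimes \id_Y) = \pi(f \otimes \id_{Y'}) \, t_U \qquad \text{for all } f \in M\BA(U,U').
$$
There is a unital functor $M\BA \to \BN$, $b \mapsto \hat b$, with $\hat b_U = \pi(\id_U \otimes b)$. Moreover $M\BA$ acts on $\BN$ from the left, by the tensor product on objects and by
$$
(a \otimes t)_U = \pi(\id_U \otimes a \otimes \id_{Y'}) \, t_{UZ}, \qquad a \in M\BA(Z,Z'),
$$
on morphisms. We have $a \otimes \hat b = \widehat{a \otimes b}$. By Lemma \ref{projections} the family $q_Y = (q(U,Y))_U$ is a projection in $\BN(Y,Y)$, and
\begin{equation} \label{qrel}
\hat b \, q_Y = q_{Y'} \hat b, \qquad q_{ZY} \leq \id_Z \otimes q_Y
\end{equation}
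for $b \in M\BA(Y,Y')$.

Let $\BN_0(Y,Y')$ consist of all $t \in \BN(Y,Y')$ with $t \hat e_\lambda \to t$ and $\hat e'_\mu t \to t$, where $(e_\lambda)$ and $(e'_\mu)$ are approximate units of $\BA$ at $Y$ and $Y'$. This defines a $C^*$-subcategory which contains $\hat b$ and $q_{Y'} \hat b$ for $b \in \BA(Y,Y')$. Since $\BA$ is proper, $\BN_0$ is stable under tensoring with morphisms of $\BA$.

Now let $\BW$ have the same objects as $\BA$. A morphism $t: Y \to Y'$ is a norm convergent sequence $(t(n))_{n \in \mathbb{N}}$ in $\BN_0(Y,Y')$ whose limit has the form
$$
t(\infty) = q_{Y'} \hat b, \qquad b \in \BA(Y,Y').
$$
By \eqref{qrel} the map $b \mapsto q_{Y'} \hat b$ is a functor. It therefore has closed range, and $\BW$ is a $C^*$-category.

For $a \in \BA(Z,Z')$ put $(a \otimes t)(n) = a \otimes t(n)$. This sequence lies in $\BN_0$ and converges to $\widehat{a \otimes b}\,(\id_Z \otimes q_Y)$. For any morphism $c$ of $\BA$ with target $ZY$ we get from \eqref{qrel} that
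$$
\widehat{a \otimes b}\,(\id_Z \otimes q_Y) \, q_{ZY} \hat c = q_{Z'Y'} \, \widehat{a \otimes b} \; \hat c.
$$
So pointwise composition with $a \otimes t$ on the left preserves $\BW$. Taking adjoints gives the same on the right, and thus $a \otimes t$ is a multiplier of $\BW$. The constant sequences $\hat b$ for $b$ in $M\BA$ are multipliers as well, and they provide the associators and unitors.

To check nondegeneracy let $(e_\lambda)$ and $(e'_\mu)$ be approximate units of $\BA$ at $Y$ and $Z$. Let $d_{\lambda,m} \in \BW(Y,Y)$ be equal to $\hat e_\lambda$ for $n \leq m$ and to $q_Y \hat e_\lambda$ for $n > m$. Let $s$ be a morphism of $\BW$ with target $ZY$. Then $\widehat{e'_\mu \otimes e_\lambda}\, s(n) \to s(n)$ uniformly in $n$, because the $s(n)$ form a relatively compact subset of $\BN_0$. Moreover $(\id_Z \otimes q_Y) s(n) - s(n) \to 0$ as $n \to \infty$ by \eqref{qrel}. Together this gives $(e'_\mu \otimes d_{\lambda,m}) s \to s$. Hence $\BW$ is a left module category.

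\medskip
\emph{A continuous family of balanced functors.} Put $H(S,Y) = \pi(|S|Y)$ for $S \in \BV$ and $Y \in \BW$. For $y = (k,n) \in \Omega_\omega$, $f \in \BV(S,S')$ and $t \in \BW(Y,Y')$ define
\begin{equation} \label{family}
(f,t)_y = \pi(f(k) \otimes \id_{Y'}) \, t(n)_{|S|}: H(S,Y) \to H(S',Y').
\end{equation}
For fixed $y$ this is a bilinear functor, so it extends contractively to $\BV \boxdot_{\max} \BW$. It is norm continuous in $y$, and by density so is the extension. Define subspaces by
$$
\sigma_y(S,Y) =
\begin{cases}
0 & \text{if } S = U^0 \text{ and } k = \omega, \\
q(X,UY) H(S,Y) & \text{if } S = U^1 \text{ and } y = o, \\
H(S,Y) & \text{otherwise}.
\end{cases}
$$

The operators \eqref{family} preserve these subspaces. Since $f(\omega) = 0$ unless $S = U^1$ and $S' = (U')^1$, we only need to check this for such objects and $y = o$. Write $t(\infty) = \hat b \, q_Y$. As $q(X,UY) \leq q(XU,Y)$, the operator $(f,t)_o$ agrees with $\pi(f(\omega) \otimes b)$ on $\sigma_o(S,Y)$. Now $f(\omega) \otimes b$ lies in $[\BA(X,X) \otimes \BA(UY,U'Y')]$, so Lemma \ref{projections} a) gives the assertion.

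Restricting \eqref{family} we thus obtain bilinear functors $\sigma_y$. They are nondegenerate: for large $m$ the operator $(f,d_{\lambda,m})_y$ agrees with $\pi(f(k) \otimes e_\lambda)$ on $\sigma_y(S,Y)$, and we can let $f$ run through the approximate units of $\BV$ described above. By nondegeneracy, formula \eqref{family} also describes $\sigma_y$ on multipliers which are given by convergent sequences. We have
$$
\sigma_y(S \otimes Z,Y) = \sigma_y(S,Z \otimes Y), \qquad (f \otimes a,t)_y = (f,a \otimes t)_y.
$$
Hence $\sigma_y$ is $\BA$-balanced, with every $\beta_{S,Z,Y}$ acting as the identity.

We have already verified condition b) of Definition \ref{deffamily}. For condition a) use constant sections at $y = o$. At $y = (\omega,n)$ with $S = U^1$ use sections supported on $[0,\omega] \times \{n\}$. At the isolated points use sections supported in one point. So $(\sigma_y)$ is a continuous family.

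\medskip
\emph{Escaping vectors.} Since $q(X,1) = \id$ we have $\sigma_y(1^1,1) = \pi(X) \neq 0$ for all $y$. Fix $k < \omega$, and let $\delta_k \in M\BV(X^0,1^1)$ be the sequence with entry $\id_X$ at $k$ and zero elsewhere. Under each $\sigma_{k,n}$ the word
$$
(\delta_k \boxdot \id_1)\, \beta_{1^0,X,1}^*: (1^0,X) \to (X^0,1) \to (1^1,1)
$$
acts as the identity of $\pi(X)$. For $f \in \BV(1^0,1^0)$ and $t \in \BW(X,X)$ we have $t(\infty)_1 = 0$, because $q(1,X) = 0$. Therefore
$$
\|\sigma_{k,n}(f,t)\| \leq \|f\| \, \|t(n)_1\| \longrightarrow 0 \qquad (n \to \infty).
$$
By density, $\sigma_{k,n}(e) \to 0$ for all endomorphisms $e$ of $(1^0,X)$ in $\BV \boxdot_{\max} \BW$. So every vector in $H(1^1,1)$ escapes at every $k < \omega$. By Proposition \ref{obstruction} and Lemma \ref{completion}, the balanced tensor product of $\add \BV$ and $\add \BW$ does not exist.
\end{proof}

\subsection{Finitely additive $C^*$-tensor categories}

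Finally let $\BA$ be a finitely additive $C^*$-tensor category, that is, a unital one with finite direct sums and subobjects. Its unit need not be simple. By Lemma 5.4 in \cite{AV} and its proof, $\ind \BA \simeq \add \BA$ is a proper countably additive $C^*$-tensor category. Recall that $\BA$ is \emph{rigid} if every object has a conjugate.

\begin{theorem}
Let $\BA$ be a finitely additive $C^*$-tensor category. All balanced tensor products of module categories over $\ind \BA$ exist in $C^*\Lin$ if and only if $\BA$ is rigid.
\end{theorem}

\begin{proof}
By Theorem \ref{balanced} we have to show that $\ind \BA$ is locally rigid if and only if $\BA$ is rigid. If $\BA$ is rigid, then $\id_X$ is trace class for every $X \in \BA$ by the conjugate equations. The morphisms which factor through objects of $\BA$ are dense in $\ind \BA$, so $\ind \BA$ is locally rigid.

Conversely, let $\ind \BA$ be locally rigid and $X \in \BA$. The trace class endomorphisms of $X$ form a dense ideal in a unital $C^*$-algebra, so
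\begin{equation} \label{zigzag}
\id_X = (\epsilon \otimes \id_X)(\id_X \otimes \eta)
\end{equation}
for some multipliers $\epsilon: XZ \to 1$ and $\eta: 1 \to ZX$. We may enlarge $Z$ to a direct sum $\bigoplus_n Z_n$ with $Z_n \in \BA$. Let $p_m$ be the projection onto the first $m$ summands. Since $\eta = \eta \id_1$ is a morphism of $\ind \BA$, we have $(p_m \otimes \id_X)\eta \to \eta$ in norm. Hence the right hand side of \eqref{zigzag} stays invertible if we compress $Z$ by $p_m$ for large $m$. Absorbing the inverse into $\eta$ we obtain \eqref{zigzag} with $Z \in \BA$.

Now put $z = (\id_Z \otimes \epsilon)(\eta \otimes \id_Z)$. From \eqref{zigzag} we get $(z \otimes \id_X)\eta = \eta$, and hence $z^2 = z$. An idempotent in a unital $C^*$-algebra is similar to a projection, so $z = sr$ with $rs = \id_{\bar X}$ for some $\bar X \in \BA$. The morphisms $\eta' = (r \otimes \id_X)\eta$ and $\epsilon' = \epsilon(\id_X \otimes s)$ still satisfy \eqref{zigzag}, and
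$$
(\id_{\bar X} \otimes \epsilon')(\eta' \otimes \id_{\bar X}) = rzs = \id_{\bar X}.
$$
Thus $\eta'$ and $(\epsilon')^*$ solve the conjugate equations for $X$ and $\bar X$.
\end{proof}

For instance, balanced tensor products always exist over the ind-completion of the representation category of a compact quantum group. Over the category of separable Hilbert spaces graded by a monoid, they always exist if and only if the monoid is a group.

\end{document}
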